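\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Auction Design for Risk-Averse Bidders\\ Who Cannot Overbid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Verification and internal spending rules often prevent bidders from overstating their values. We ask whether a seller can profit from this. In 1984, Moore showed that the downward incentive constraints already determine the optimal sale to one risk-averse buyer, and left the case of many bidders open. Two recent papers settle it for risk-neutral bidders. We settle it for risk-averse bidders with non-increasing absolute risk aversion. For any independent bounded value distributions and any feasibility constraint on the set of winners, every auction that deters underbidding can be turned into a fully Bayesian incentive compatible auction with at least the same revenue and exactly the same distribution of winner sets. The transformation also preserves ex post individual rationality. We complement this theorem with explicit examples showing that it fails for general concave utilities and for correlated values.
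\end{abstract}

\section{Introduction}\label{sec:intro}

A bidder can usually understate her value at will, but she is not always free to overstate it. A bid may have to be backed by evidence, or a firm may forbid its agents to place bids that could end in a loss. A seller facing such bidders only has to deter underbidding. She can then use many auctions that are not incentive compatible in the usual sense, and it is natural to ask whether any of them raises more revenue.

The question matters even when bidders can report anything. With risk-neutral bidders, incentive compatibility amounts to a monotone allocation rule and a payment formula~\cite{myerson}. With risk-averse bidders, the seller also chooses how much risk each report carries. Two offers can then change rank more than once as the value grows, so the local incentive constraints do not imply the global ones. Moore~\cite{moore} dealt with this by keeping all the \emph{downward} constraints and dropping all the upward ones. He proved that nothing is lost for a single risk-averse buyer with finitely many values. He left open the case of many bidders, where the offers are tied together by the feasibility of the allocation (see also the account in~\cite{yoon}).

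Yoon~\cite{yoon} and Berzack, Oshman and Talgam-Cohen~\cite{bot} recently answered the question for many \emph{risk-neutral} bidders. In this paper we answer it for \emph{risk-averse} bidders, the setting in which it was asked.

\subsection{Our Results}

Bidder $i$ has utility $U_i(\theta_ix_i-p_i)$, where $\theta_i$ is her private value, $x_i\in\{0,1\}$ indicates whether she wins, and $p_i$ is her payment. The functions $U_i$ are public and may differ across bidders. We assume that they have non-increasing absolute risk aversion (NIARA), a standard condition that includes constant absolute risk aversion and risk neutrality.

We begin with the offers made to one bidder with finitely many values. When only underbidding has to be deterred, the rent of a type is a running maximum of the utilities that she could get from the offers to lower types. We show that in an optimal menu this maximum is always attained at the next lower type, and that no type wants to overbid (Theorem~\ref{thm:structure}). This holds even if the seller may only \emph{redistribute} a given list of winning probabilities among the types. The restriction is what makes the result usable in an auction, because the other bidders cannot notice such a redistribution.

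We then treat many bidders. Our main result (Theorem~\ref{thm:main}) converts any auction that deters underbidding into a Bayesian incentive compatible one, without lowering the revenue or changing the distribution of the set of winners. The value distributions are independent and bounded, but they may be asymmetric, irregular, discrete or continuous. The feasible winner sets are arbitrary. In the new auction no winner pays more than her bid, and losers are charged only if they were charged before.

Finally, we show that neither of the two main assumptions can be dropped. There is a concave utility for which the seller strictly gains from a ban on overbidding, already with one bidder and three values (Theorem~\ref{thm:counter}). With correlated values she can gain even from risk-neutral bidders (Example~\ref{ex:corr}).

\subsection{Related work}

Our work connects two lines of research. The first studies optimal selling to risk-averse buyers, and starts with Matthews~\cite{matthews}, Maskin and Riley~\cite{maskinriley} and Moore~\cite{moore}. Besides~\cite{moore}, the closest paper is that of Matthews and Moore~\cite{mm} on a monopolist who sells quality and warranties to risk-averse consumers. We take two ideas from their single-buyer analysis: that NIARA limits how often two utility curves cross, and that one should prove that the adjacent downward constraints bind at the optimum. The removal of payment lotteries under NIARA is also standard~\cite{pratt,maskinriley}. The difference is that a monopolist can change one offer at a cost that depends on that offer alone, whereas an auctioneer cannot. We therefore argue by exchanges between types that leave the other bidders unaffected. We also allow arbitrary distributions and a cap on the losers' payments.

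The second line studies agents who can misreport in one direction only~\cite{gl,celik,ks}. For quasilinear utility, Kr\"ahmer and Strausz~\cite{ks} characterize the required rents through the running maximum of the allocation rule. Yoon~\cite{yoon} uses this formula and linear programming duality to prove that downward constraints suffice for many bidders with finitely many values. Berzack \emph{et al.}~\cite{bot} obtain the result for continuous distributions, and for a broad family of bidder constraints and seller objectives. They relabel the bids of one bidder at a time in a measure-preserving way, a device that also underlies the reduction of Hartline and Lucier~\cite{hl}. We use the same device. With quasilinear utility, the right relabeling sorts the winning probabilities. With risk aversion, sorted winning probabilities do not by themselves give incentive compatibility and there is no payment formula, so we optimize the relabeling and the payments jointly.

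\section{Preliminaries}\label{sec:prel}

There are $n$ bidders. The value, or \emph{type}, $\theta_i$ of bidder $i$ is drawn from a distribution $F_i$ with closed support $\Theta_i\subseteq[0,H]$. Types are independent, except in Example~\ref{ex:corr}. The feasible allocations form an arbitrary nonempty set $X\subseteq\{0,1\}^n$. We call $\theta_ix_i-p_i$ the \emph{net gain} of bidder $i$. She maximizes the expectation of $U_i(\theta_ix_i-p_i)$, where $U_i:\R\to\R$ is concave and strictly increasing, and $U_i(0)=0$.

\begin{definition}[Non-Increasing Absolute Risk Aversion, NIARA]
A utility function $U$ satisfies NIARA if it is continuously differentiable, $U'>0$, and $\log U'$ is convex.
\end{definition}

For twice differentiable $U$, this says that $-U''/U'$ is non-increasing. We will use it in the following form:
\begin{equation}\label{eq:niara}
\text{for every }\Delta\ge0,\qquad \frac{U'(y+\Delta)}{U'(y)}\ \text{ is non-decreasing in }y.
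\end{equation}

An \emph{auction} is a measurable map from profiles of reported types to lotteries over allocations $x\in X$ and payment vectors $p$. Payments may be negative, and losers may be charged. We assume that the payments of each auction are bounded, by a constant that may depend on the auction. The \emph{revenue} is $\E[\sum_ip_i]$ under truthful reports.

A \emph{contract} $c$ is a lottery over pairs $(x,p)\in\{0,1\}\times\R$ with bounded $p$. For a bidder with utility function $U$, we write
\[
Q(c)=\E[x],\qquad R(c)=\E[p],\qquad u(c,\theta)=\E[U(\theta x-p)].
\]
Note that $u(c,\theta)$ is non-decreasing in $\theta$. A contract is \emph{simple} if it has one payment $P$ for winning and one payment $L$ for losing, and we then write it as $(Q,P,L)$. When the others report truthfully, each report $\theta$ of bidder $i$ induces a contract $c_i(\theta)$. These contracts form her \emph{menu}.

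\begin{definition}[Truthfulness]
A menu $c(\cdot)$ is truthful if, for all types $\theta$ and $\theta'$,
\[
u(c(\theta),\theta)\ge0\qquad\text{and}\qquad u(c(\theta),\theta)\ge u(c(\theta'),\theta).
\]
\end{definition}

\begin{definition}[Downward Truthfulness]
A menu is downward truthful if the same inequalities hold for all types $\theta'\le\theta$.
\end{definition}

An auction is (downward) truthful if the menu of every bidder is. Thus truthfulness means Bayesian incentive compatibility together with interim individual rationality. Moore's question is whether downward truthful auctions can earn more than truthful ones.

\section{The Structure of Optimal Menus}\label{sec:structure}

In this section we fix one bidder with a NIARA utility $U$. She has types $\theta_1<\dots<\theta_m$ with probabilities $f_1,\dots,f_m>0$. For a menu $(c_1,\dots,c_m)$ we write
\[
\varphi_k(\theta)=u(c_k,\theta),\qquad V_k=\varphi_k(\theta_k),\qquad Q_k=Q(c_k),
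\]
and its revenue is $\sum_kf_kR(c_k)$. Downward truthfulness says that $V_1\ge0$ and
\begin{equation}\label{eq:max}
V_k\ \ge\ \max_{j<k}\varphi_j(\theta_k)\qquad\text{for all }k\ge2.
\end{equation}

Suppose that we are given a downward truthful menu with winning probabilities $q=(q_1,\dots,q_m)$. Choose $A,B\ge0$ such that all its payments lie in $[-B,B]$ and a loser pays at most $A$. A \emph{relabeling} is a stochastic matrix $K$ with $\sum_kf_kK_{kj}=f_j$ for all $j$. It replaces a report $\theta_k$ by $\theta_j$ with probability $K_{kj}$, and it preserves the distribution of reports. The relabelings form a compact set that is closed under multiplication.

\begin{definition}[Admissible Menu]\label{def:adm}
A menu is admissible if
\begin{enumerate}
\item it is downward truthful;
\item $(Q_1,\dots,Q_m)=Kq$ for some relabeling $K$;
\item a winner pays at least $-B$, a loser pays at most $A$, and $V_k\le U(\theta_k+B)$ for all $k$.
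\end{enumerate}
It is optimal if no admissible menu has higher revenue.
\end{definition}

The given menu is admissible. For a simple contract $c_k=(Q_k,P_k,L_k)$, let $z_k=\theta_k-P_k$ and $w_k=-L_k$ be the net gains of type $\theta_k$ from winning and from losing. We call a menu \emph{normal} if all its contracts are simple and
\begin{equation}\label{eq:normal}
-A\le w_k\le z_k,\qquad 0\le z_k\le\theta_k+B\qquad\text{for all }k.
\end{equation}

\begin{theorem}[Structure]\label{thm:structure}
There is an optimal menu that is normal. Every such menu has the following properties:
\begin{itemize}
\item {[Adjacent Constraints Bind]} $V_k=\varphi_{k-1}(\theta_k)$ for all $k\ge2$;
\item {[No Gain from Overbidding]} $V_i\ge\varphi_k(\theta_i)$ for all $i<k$.
\end{itemize}
In particular, it is truthful.
\end{theorem}

The first property says that the maximum in~\eqref{eq:max} never has to look back more than one type. It explains the second. If type $\theta_i$ preferred the contract of a higher type $\theta_k$, the seller could sometimes sell it to her at a higher price. The types $\theta_{i+1},\dots,\theta_k$ would make room by each moving down one contract, which costs them nothing.

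The proof has three steps.
\begin{enumerate}
\item Every admissible menu can be made normal without losing revenue (Lemma~\ref{lem:normal}).
\item If $c_k$ is not the most tempting deviation of type $\theta_{k+1}$, then it tempts no higher type at all (Lemma~\ref{lem:cross}), and the seller can then improve the menu (Lemma~\ref{lem:slack}).
\item The cyclic exchange described above rules out profitable overbidding.
\end{enumerate}
Steps (2) and (3) use each other and are carried out in one induction. Step (1) follows from Jensen's inequality, and its proof is in Appendix~\ref{app:normal}.

\begin{lemma}\label{lem:normal}
For every admissible menu there is a normal admissible menu with at least the same revenue.
\end{lemma}

\begin{lemma}\label{lem:cross}
Let $c$ and $\hat c$ be simple contracts, and let $D(t)=u(c,t)-u(\hat c,t)$. Suppose that $t_1<t_2<t_3$, $D(t_1)\ge0\ge D(t_2)$ and $D(t_3)>0$. Then $D(t)>0$ for all $t\ge t_3$.
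\end{lemma}
\begin{proof}
Write $c=(Q,P,L)$ and $\hat c=(\hat Q,\hat P,\hat L)$. Then
\[
D'(t)=U'(t-\hat P)\,g(t),\qquad\text{where}\quad g(t)=Q\,\frac{U'(t-P)}{U'(t-\hat P)}-\hat Q.
\]
By~\eqref{eq:niara}, $g$ is monotone. The mean value theorem gives $\alpha\in(t_1,t_2)$ and $\beta\in(t_2,t_3)$ with $g(\alpha)\le0<g(\beta)$. Hence $g$ is non-decreasing, and $D'>0$ on $[\beta,\infty)$. \qed
\end{proof}

\begin{lemma}\label{lem:slack}
Consider a normal optimal menu and an index $k<m$ such that $\varphi_k(\theta_\ell)<V_\ell$ for all $\ell>k$. Then $\varphi_j(\theta_{k+1})\le\varphi_k(\theta_{k+1})$ for all $j<k$.
\end{lemma}
\begin{proof}
Define $e$ by $U(e)=V_k$, so that $0\le e\le\theta_k+B$, and let $\Delta=\theta_{k+1}-\theta_k$. We first claim that
\begin{equation}\label{eq:insured}
\varphi_k(\theta_{k+1})=Q_kU(e+\Delta)+(1-Q_k)U(e).
\end{equation}
This is clear if $Q_k\in\{0,1\}$ or $z_k=w_k$. Otherwise, with a small probability $\varepsilon$, replace $c_k$ by the contract that wins with probability $Q_k$ and gives type $\theta_k$ the net gain $e$ in both events. The utility $V_k$ is unchanged. Every higher type strictly prefers her own contract to $c_k$, so the menu stays admissible. The revenue changes by
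\[
\varepsilon f_k\bigl(Q_kz_k+(1-Q_k)w_k-e\bigr),
\]
which is nonnegative by Jensen's inequality. By optimality it is zero, so $U$ is affine on $[w_k,z_k]$. The function $\log U'$ is convex, non-increasing and constant on this interval, so it is constant on $[w_k,\infty)$. Thus $U$ is affine on $[w_k,\infty)$, and both sides of~\eqref{eq:insured} equal $U(e+Q_k\Delta)$.

Next, we claim that $Q_j\le Q_k$ for every $j<k$. Suppose that $Q_j>Q_k$. For a small $\eta>0$, consider the relabeling that sends $\theta_j$ to $\theta_k$ with probability $\eta/f_j$, sends $\theta_k$ to $\theta_j$ with probability $\eta/f_k$, and otherwise keeps the report. It lowers $Q_j$ by $\varepsilon/f_j$ and raises $Q_k$ by $\varepsilon/f_k$, where $\varepsilon=\eta(Q_j-Q_k)$. We choose the following contracts with these new winning probabilities.
\begin{itemize}
\item In $c_j$, move probability $\varepsilon/f_j$ from ``win and pay $P_j$'' to ``lose and pay $P_j-\theta_j$''. Type $\theta_j$ is indifferent to this change, and every higher type likes the contract less. The new payment is $-z_j\le0\le A$.
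\item In $c_k$, move probability $\varepsilon/f_k$ from ``lose and pay $L_k$'' to ``win and pay $L_k+\theta_k$''. Type $\theta_k$ is indifferent, and for small $\varepsilon$ no higher type is attracted. The new payment is $\theta_k-w_k\ge-B$.
\end{itemize}
The resulting menu is admissible and earns $\varepsilon(\theta_k-\theta_j)>0$ more, a contradiction.

Finally, fix $j<k$ and define $e'$ by $U(e')=\varphi_j(\theta_k)$. By~\eqref{eq:max}, $e'\le e$. Let $z=\theta_k-P_j$. Since $z\ge z_j\ge w_j$, we have $z\ge e'$. Using in turn concavity, $e'\le e$, and $Q_j\le Q_k$ together with~\eqref{eq:insured}, we get
\begin{align*}
\varphi_j(\theta_{k+1})&=U(e')+Q_j\bigl(U(z+\Delta)-U(z)\bigr)\\
&\le Q_jU(e'+\Delta)+(1-Q_j)U(e')\\
&\le Q_jU(e+\Delta)+(1-Q_j)U(e)\ \le\ \varphi_k(\theta_{k+1}),
\end{align*}
as required. \qed
\end{proof}

We can now prove the structure theorem.

\begin{proof}[of Theorem~\ref{thm:structure}]
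The normal admissible menus, described by the numbers $(Q_k,z_k,w_k)$, form a compact set on which the revenue is continuous. By Lemma~\ref{lem:normal}, this set is nonempty, and a maximizer in it is optimal among all admissible menus. Fix any normal optimal menu.

A \emph{surcharge} of $t\ge0$ on a simple contract raises $P$ by $t$ if $Q>0$, and raises $L$ by $t$ if $Q=0$. The expected payment is strictly increasing in $t$. The utility of each type is continuous and decreasing in $t$, and tends to $-\infty$. If $Q=0$ and the surcharged contract still gives nonnegative utility, then $L+t\le0\le A$. So all the surcharges used below respect condition (3) of Definition~\ref{def:adm}.

We prove by induction on $k$ that both properties hold among the types $\theta_1,\dots,\theta_k$. There is nothing to prove for $k=1$. Assume that they hold for some $k<m$.

\medskip\noindent\emph{The adjacent constraint of $\theta_{k+1}$ binds.}
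Some $j\le k$ satisfies $\varphi_j(\theta_{k+1})=V_{k+1}$. Otherwise all constraints of type $\theta_{k+1}$ would be slack, since $V_{k+1}>\varphi_k(\theta_{k+1})\ge V_k\ge0$, and a small surcharge on $c_{k+1}$ would raise the revenue.

Suppose that $\varphi_k(\theta_{k+1})<V_{k+1}$, so that $j<k$, and let $D=\varphi_j-\varphi_k$. Then $D(\theta_j)\ge0$ by the induction hypothesis, $D(\theta_k)\le0$ by~\eqref{eq:max}, and $D(\theta_{k+1})>0$. Lemma~\ref{lem:cross} gives
\[
\varphi_k(\theta_\ell)<\varphi_j(\theta_\ell)\le V_\ell\qquad\text{for all }\ell>k.
\]
Lemma~\ref{lem:slack} then yields $D(\theta_{k+1})\le0$, a contradiction. Hence $\varphi_k(\theta_{k+1})=V_{k+1}$.

\medskip\noindent\emph{No lower type prefers $c_{k+1}$.}
Suppose that some lower type strictly prefers $c_{k+1}$ to her own contract. Then a suitable positive surcharge turns $c_{k+1}$ into a contract $\hat c$ with
\[
\max_{i\le k}\ \bigl(u(\hat c,\theta_i)-V_i\bigr)=0.
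\]
Let $i$ attain this maximum. We have $u(\hat c,\theta_\ell)\le V_\ell$ for every $\ell$: for $\ell\le k$ by the choice of $\hat c$, and for $\ell>k$ because $u(\hat c,\theta_\ell)\le\varphi_{k+1}(\theta_\ell)\le V_\ell$. Take $0<\varepsilon\le\min_\ell f_\ell$ and change the menu as follows.
\begin{itemize}
\item Type $\theta_i$ receives $\hat c$ instead of $c_i$ with probability $\varepsilon/f_i$.
\item For $i<\ell\le k+1$, type $\theta_\ell$ receives $c_{\ell-1}$ instead of $c_\ell$ with probability $\varepsilon/f_\ell$.
\end{itemize}
Each of these types is indifferent between her two contracts, because the adjacent constraints bind up to $\theta_{k+1}$. So all the utilities $V_\ell$ are unchanged. No higher type prefers either of the two contracts to her own, so the menu remains downward truthful. The new winning probabilities are obtained from the old ones by the relabeling that moves mass $\varepsilon$ around the cycle
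\[
i\to k+1\to k\to\dots\to i+1\to i.
\]
The new menu is therefore admissible. Its revenue is higher by $\varepsilon\bigl(R(\hat c)-R(c_{k+1})\bigr)>0$, a contradiction. This completes the induction. \qed
\end{proof}

\section{Optimal Auction Design for Many Bidders}\label{sec:many}

We now return to the full auction. Theorem~\ref{thm:structure} improves the menu of one bidder by relabeling her report, and the others do not notice this when types are independent. The following example, based on side bets in the style of Cr\'emer and McLean~\cite{cm}, shows that independence is needed for the result itself.

\begin{example}\label{ex:corr}
One item is sold to two risk-neutral bidders. The value of bidder~1 is uniform on $\{2,3,6\}$. The value $t$ of bidder~2 is $0$ if $\theta_1=2$, uniform on $\{0,1\}$ if $\theta_1=3$, and $1$ if $\theta_1=6$. Each bidder evaluates reports using her conditional beliefs. Give the item to bidder~1, and charge her $2+4t$, $6t$ or $6$ if she reports $2$, $3$ or $6$, respectively. Every type has utility zero, and no type gains by underbidding. The revenue is the full surplus $11/3$.

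Now consider any truthful auction. Let $y_t$ and $g_t$ be the winning probability and the utility of type $3$ of bidder~1, conditional on $t$. Then $g_0+g_1\ge0$. By reporting $3$, types $2$ and $6$ obtain $g_0-y_0$ and $g_1+3y_1$, so their utilities sum to at least $\max\{0,3y_1-1\}$. The expected surplus is at most $11/3-(1-y_1)/3$. Hence the revenue is at most
\[
\frac{11}3-\frac{(1-y_1)+\max\{0,3y_1-1\}}{3}\ \le\ \frac{11}3-\frac29.
\]
\end{example}

With independent types there is no such gap.

\begin{theorem}\label{thm:main}
Suppose that the types are independent and every $U_i$ satisfies NIARA. Take any downward truthful auction, and any $A\ge0$ such that none of its contracts charges a loser more than $A$. Then there is a truthful auction in which
\begin{itemize}
\item the revenue is at least as high;
\item the allocation $x\in X$ has the same distribution;
\item a winner pays at most her report, and a loser pays at most $A$.
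\end{itemize}
\end{theorem}

Thus the supremum of the revenue is the same over downward truthful auctions as over truthful ones. Since the distribution of $x$ is preserved, this remains true after subtracting any production cost that depends on the set of winners. If the original auction is ex post individually rational, we can take $A=0$, and then so is the new one.

The theorem also covers indirect mechanisms. Suppose that each type is restricted to a set of strategies, and that this set grows with the type. Examples are a ban on bidding above one's value and a ban on risking a negative net gain. In a Bayesian equilibrium with voluntary participation, every type could copy any lower type, so the outcome is a downward truthful auction. Hence no restriction of this kind lets the seller earn more than she can from unrestricted bidders.

To prove the theorem, we first extend Theorem~\ref{thm:structure} to arbitrary distributions, and then apply it to the bidders one by one. Rounding the types to a grid would disturb the incentive constraints. We sample the types instead, since every sub-menu of a downward truthful menu is downward truthful.

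\begin{lemma}\label{lem:general}
Let a bidder with a NIARA utility have a type distribution $F$ with support $\Theta\subseteq[0,H]$. Consider a measurable downward truthful menu with winning probabilities $q(\cdot)$, expected payments $r(\cdot)$, all payments in $[-B,B]$, and losers' payments at most $A$, where $A\ge0$. Let
\[
\mathcal C=[0,1]\times[-B,H]\times[-B-H,A],
\]
viewed as a set of simple contracts $(Q,P,L)$. There is a random triple $(\theta,c,\xi)$ in $\Theta\times\mathcal C\times[0,1]$ such that:
\begin{enumerate}
\item $\theta\sim F$, and $\xi$ has the same distribution as $q(\theta)$;
\item $\E[\xi\mid\theta,c]=Q(c)$;
\item $\E[R(c)]\ge\int r\,dF$;
\item any two points $(t,b)$ and $(t',b')$ in the support $\Sigma$ of $(\theta,c)$ satisfy $u(b,t)\ge\max\{0,u(b',t)\}$, and $b$ charges a winner at most $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw an infinite sequence of independent types from $F$, and let $F^s$ be the empirical distribution of the first $s$. By the strong law of large numbers, we can fix a realization in which $F^s$ converges weakly to $F$, the law of $q$ under $F^s$ converges weakly to its law under $F$, and $\int r\,dF^s\to\int r\,dF$.

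Apply Theorem~\ref{thm:structure} to $F^s$ and to the given menu restricted to the support of $F^s$. We obtain a truthful normal menu $c^s(\cdot)$ with revenue at least $\int r\,dF^s$, and a relabeling $K^s$ that generates its winning probabilities. By~\eqref{eq:normal}, its contracts lie in $\mathcal C$ and no winner pays more than her type. Draw $\theta\sim F^s$, relabel it to $\theta'$ using $K^s$, and let $\gamma^s$ be the law of $(\theta,c^s(\theta),q(\theta'))$. Since $\Theta\times\mathcal C\times[0,1]$ is compact, a subsequence of these laws converges weakly to some $\gamma$. We let $(\theta,c,\xi)$ have law $\gamma$.

Property (1) holds because both $\theta$ and $\theta'$ have law $F^s$ in the construction of $\gamma^s$. For every continuous function $h$ we have
\[
\int\bigl(\xi-Q(c)\bigr)\,h(\theta,c)\,d\gamma^s=0.
\]
This identity passes to the limit and gives (2). Property (3) follows from the continuity of $R$ on $\mathcal C$. Finally, along the subsequence, every point of $\Sigma$ is a limit of points $(t^s,c^s(t^s))$ with $t^s$ in the support of $F^s$. The inequalities in (4) hold for these points, and $u$ is continuous. \qed
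\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We show how to make the menu of one bidder $i$ truthful, with the stated bounds on her payments and without lowering her expected payment. The menus of the other bidders and the distribution of $x$ will not change. Doing this for $i=1,\dots,n$ proves the theorem.

Apply Lemma~\ref{lem:general} to the current menu of bidder $i$. Given $(\theta,c,\xi)$, draw a \emph{surrogate} type $\theta'$ from $F_i$ conditioned on $q(\theta')=\xi$. By (1), we have $\theta'\sim F_i$ and $q(\theta')=\xi$ almost surely. When bidder $i$ reports $t$, the new auction proceeds as follows.
\begin{enumerate}
\item Draw $(c,\theta')$ from its conditional law given $\theta=t$, independently of the other reports. Write $c=(Q,P,L)$.
\item Run the current auction with $\theta'$ in place of the report of bidder $i$. Use its allocation, and its payments for the other bidders.
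\item Charge bidder $i$ the amount $P$ if she wins and $L$ if she loses.
\end{enumerate}
There is a Borel set $N$ with $F_i(N)=0$ such that, for each $t\notin N$, the drawn contract almost surely satisfies $(t,c)\in\Sigma$ and $\E[q(\theta')\mid\theta=t,c]=Q(c)$. The second identity says that, given $c$, bidder $i$ wins with probability $Q(c)$. So her new contract at $t$ is a mixture of contracts $b$ with $(t,b)\in\Sigma$.

We treat the reports $t\in N$ separately. The projection of the compact set $\Sigma$ is all of $\Theta_i$, so we can let $b$ be the lexicographically smallest contract with $(t,b)\in\Sigma$. This is a measurable choice. We let bidder $i$ win with probability $Q(b)$ by randomizing between two fixed feasible allocations, one with $x_i=1$ and one with $x_i=0$. (If $x_i$ is constant on $X$, then (1) and (2) force $Q(b)$ to equal that constant, and one allocation suffices.) We charge her according to $b$, and charge the others nothing.

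Now every report $t\in\Theta_i$ yields a mixture of contracts $b$ with $(t,b)\in\Sigma$. By (4), the menu is truthful and a winner pays at most her report. A loser pays at most $A$ by the definition of $\mathcal C$. By (3), the expected payment of bidder $i$ has not decreased.

The surrogate has law $F_i$ and is independent of the other types, and $N$ has probability zero. Hence every report of every other bidder induces the same contract as before, and $x$ has the same distribution. All allocations are feasible. The payment bounds for the bidders treated earlier continue to hold, since they pay either zero or what the current auction charges them. \qed
\end{proof}

It remains to ask whether risk aversion alone, without NIARA, is enough. It is not.

\begin{theorem}\label{thm:counter}
There is a single-item instance with one bidder, three types, and a concave and strictly increasing utility, in which a downward truthful auction earns $137/32$ while every truthful auction earns at most $136/32$.
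\end{theorem}
\begin{proof}
Let $U$ be continuous and piecewise linear with $U(0)=0$. Its slope is $8$ on $(-\infty,-3]$, $4$ on $[-3,3]$, $2$ on $[3,5]$, and $1$ on $[5,\infty)$. The types are $4$, $8$ and $10$, with probabilities $6/8$, $1/8$ and $1/8$.

Consider the auction that always sells the item. Report $4$ pays $1$ or $7$ with equal probabilities, report $8$ pays $21/4$, and report $10$ pays $5$. The truthful utilities are $0$, $11$ and $16$. Type $8$ gets $11$ by reporting $4$. Type $10$ gets $16$ by reporting $4$ and $31/2$ by reporting $8$. So the auction is downward truthful, and its revenue is $(6\cdot4+21/4+5)/8=137/32$.

For the upper bound, we check in Appendix~\ref{app:ineq} that all $x\in\{0,1\}$ and $p\in\R$ satisfy
\begin{align}
6p+\tfrac{11}{6}\,U(4x-p)-U(10x-p)&\le8,\label{eq:d1}\\
p+\tfrac14\,U(8x-p)&\le8,\label{eq:d2}\\
p+U(10x-p)-\tfrac14\,U(8x-p)&\le18.\label{eq:d3}
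\end{align}
Let $(c_1,c_2,c_3)$ be a truthful menu. Taking expectations of these inequalities under $c_1$, $c_2$ and $c_3$, respectively, and adding them gives
\begin{multline*}
6R(c_1)+R(c_2)+R(c_3)+\tfrac{11}6\,u(c_1,4)\\
+\bigl[u(c_3,10)-u(c_1,10)\bigr]+\tfrac14\bigl[u(c_2,8)-u(c_3,8)\bigr]\le34.
\end{multline*}
By truthfulness, $u(c_1,4)$ and both brackets are nonnegative. The revenue is therefore at most $34/8=136/32$. \qed
\end{proof}

In this instance the seller uses a payment lottery to keep the higher types away from the lowest report. Lemma~\ref{lem:normal} shows that such lotteries are never needed under NIARA.

\section{Conclusion}\label{sec:conclusion}

We have answered Moore's question for many risk-averse bidders with bounded values. Under independence and non-increasing absolute risk aversion, the downward incentive constraints alone determine the optimal revenue, whatever the feasibility constraint. If either assumption is removed, a seller can profit from the bidders' inability to overbid.

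Several questions remain. Our proof uses the fact that a bidder either wins or loses. With many allocation levels, as in position auctions, utility curves can cross more often, and we do not know whether downward constraints still suffice. Our results also concern Bayesian incentives, and the dominant-strategy version is open. Finally, it would be interesting to determine the largest factor that the seller can gain for general concave utilities, since Theorem~\ref{thm:counter} only shows that it exceeds one.

\begin{thebibliography}{99}
\bibitem{bot} Berzack, B., Oshman, R., Talgam-Cohen, I.: Optimal auction design for constrained buyers. arXiv:2606.30776 (2026)
\bibitem{celik} Celik, G.: Mechanism design with weaker incentive compatibility constraints. Games and Economic Behavior 56, 37--44 (2006)
\bibitem{cm} Cr\'emer, J., McLean, R.P.: Full extraction of the surplus in Bayesian and dominant strategy auctions. Econometrica 56, 1247--1257 (1988)
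\bibitem{gl} Green, J.R., Laffont, J.-J.: Partially verifiable information and mechanism design. Review of Economic Studies 53, 447--456 (1986)
\bibitem{hl} Hartline, J.D., Lucier, B.: Non-optimal mechanism design. American Economic Review 105, 3102--3124 (2015)
\bibitem{ks} Kr\"ahmer, D., Strausz, R.: Unidirectional incentive compatibility. Journal of Economic Theory 228, 106051 (2025)
\bibitem{maskinriley} Maskin, E., Riley, J.: Optimal auctions with risk averse buyers. Econometrica 52, 1473--1518 (1984)
\bibitem{matthews} Matthews, S.A.: Selling to risk averse buyers with unobservable tastes. Journal of Economic Theory 30, 370--400 (1983)
\bibitem{mm} Matthews, S., Moore, J.: Monopoly provision of quality and warranties: an exploration in the theory of multidimensional screening. Econometrica 55, 441--467 (1987)
\bibitem{moore} Moore, J.: Global incentive constraints in auction design. Econometrica 52, 1523--1535 (1984)
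\bibitem{myerson} Myerson, R.B.: Optimal auction design. Mathematics of Operations Research 6, 58--73 (1981)
\bibitem{pratt} Pratt, J.W.: Risk aversion in the small and in the large. Econometrica 32, 122--136 (1964)
\bibitem{yoon} Yoon, K.: On the sufficiency of unidirectional incentive compatibility in auctions. arXiv:2606.03051 (2026)
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:normal}}\label{app:normal}
\begin{proof}
We replace each $c_k$ by a simple contract that satisfies~\eqref{eq:normal}. The new contract will have the same $Q_k$ and $V_k$, at least the same expected payment, and at most the same utility for every type $\theta_k+\Delta$ with $\Delta\ge0$. This preserves admissibility and proves the lemma.

Define $e$ by $U(e)=V_k$. By admissibility, $0\le e\le\theta_k+B$. Let $Z$ and $W$ be the net gains of type $\theta_k$ under $c_k$, conditional on winning and on losing. Define $z$ and $w$ by
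\[
U(z)=\E[U(Z)],\qquad U(w)=\E[U(W)].
\]
If $Q_k\in\{0,1\}$, then one of these numbers is $e$, and we set the other to $e$ as well. In all cases $z\le\theta_k+B$ and $w\ge-A$.

First replace $Z$ by $z$ and $W$ by $w$. This keeps $V_k$. By concavity, $z\le\E[Z]$ and $w\le\E[W]$, so the expected payment does not decrease. The function $a\mapsto U(U^{-1}(a)+\Delta)$ is convex by~\eqref{eq:niara}. Jensen's inequality therefore gives
\[
U(z+\Delta)\le\E[U(Z+\Delta)],
\]
so the utility of type $\theta_k+\Delta$ does not increase. If $z\ge w$, then $z\ge e\ge0$, and~\eqref{eq:normal} holds.

If $z<w$, replace both numbers by $e$. This again keeps $V_k$, and by concavity it does not lower the expected payment. The utility of type $\theta_k+\Delta$ changes from $V_k+Q_k(U(z+\Delta)-U(z))$ to $V_k+Q_k(U(e+\Delta)-U(e))$. Since $e\ge z$ and $U$ is concave, it does not increase. The bounds on $e$ give~\eqref{eq:normal}. \qed
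\end{proof}

\section{Proof of Inequalities \eqref{eq:d1}--\eqref{eq:d3}}\label{app:ineq}
\begin{proof}
Inequality~\eqref{eq:d2} follows from $U(y)\le4y$. For fixed $x$, the left-hand sides of~\eqref{eq:d1} and~\eqref{eq:d3} are piecewise linear in $p$. The table lists their breakpoints, their values there, and their slopes on the two unbounded pieces.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llll}
\hline
Case & Breakpoints & Values & Outer slopes\\
\hline
\eqref{eq:d1}, $x=1$ & $-1,\,1,\,5,\,7,\,13$ & $\frac43,\,8,\,\frac{20}3,\,8,\,-20$ & $\frac{31}6,\ -\frac23$\\
\eqref{eq:d1}, $x=0$ & $-5,\,-3,\,3$ & $-\frac{50}3,\,-8,\,8$ & $\frac{31}6,\ -\frac23$\\
\eqref{eq:d3}, $x=1$ & $3,\,5,\,7,\,11,\,13$ & $17,\,18,\,18,\,10,\,8$ & $\frac14,\ -5$\\
\eqref{eq:d3}, $x=0$ & $-5,\,-3,\,3$ & $7,\,6,\,-6$ & $\frac14,\ -5$\\
\hline
\end{tabular}
\end{center}
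In each case the leftmost slope is positive and the rightmost slope is negative, so the maximum is attained at a breakpoint. It is at most $8$ for~\eqref{eq:d1} and at most $18$ for~\eqref{eq:d3}. \qed
\end{proof}

\end{document}
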